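\documentclass[11pt,letterpaper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}

\begin{document}

\title[A growth rate for the merit factor]{A growth rate for the merit factor of binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

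\begin{abstract}
The merit factor of a binary sequence is large when its aperiodic autocorrelations are small in mean square. Jedwab, Katz, and Schmidt found families, including skew-symmetric ones, with asymptotic merit factor $6.342061\dots$. OpenAI recently proved that the largest merit factor at length $N$ tends to infinity, but gave no rate. We show that it is at least $\exp(c(\log N/\log\log N)^{1/5})$ for all large $N$, and that for odd $N$ this bound is attained by skew-symmetric sequences. In particular, skew-symmetric sequences have unbounded merit factor, which proves Golay's conjecture that their largest asymptotic merit factor equals that of all binary sequences. The proof uses a martingale on the circle, Gauss sums, and the coalescence of random maps.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{binary sequence} of length $N>1$ is a tuple $A=(a_0,\dots,a_{N-1})$ with entries in $\{-1,1\}$. Its \emph{aperiodic autocorrelations} and its \emph{merit factor}~\cite{Golay72} are
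\[
C_A(u)=\sum_{j=0}^{N-1-u}a_ja_{j+u},\qquad F(A)=\frac{N^2}{2\sum_{u=1}^{N-1}C_A(u)^2}.
\]
We identify $A$ with the polynomial $A(z)=\sum_ja_jz^j$. If $\norm{\cdot}_4$ is the $L^4$ norm for the uniform probability measure on the unit circle, then expanding $\abs{A(z)}^4$ gives
\begin{equation}\label{eqn:L4}
1+\frac1{F(A)}=\frac{\norm{A}_4^4}{N^2}.
\end{equation}

The merit factor problem asks how large $F(A)$ can be when $N$ is large. Littlewood~\cite{Littlewood} expected it to be unbounded, while Golay~\cite{Golay82} predicted a finite limit. H{\o}holdt and Jensen~\cite{HJ} obtained the asymptotic value $6$ from Legendre sequences. Jedwab, Katz, and Schmidt~\cite{JKS1},~\cite{JKS2} raised this to $6.342061\dots$, and that value stood until 2026. OpenAI~\cite{OAI1} then proved that the largest merit factor at length $N$ tends to infinity. That proof asserts no rate of growth.

A binary sequence of length $2M+1$ is \emph{skew-symmetric} when $a_{M+j}=(-1)^ja_{M-j}$ for $1\le j\le M$. Golay~\cite{Golay77},~\cite{Golay82} conjectured that restricting to this class does not lower the largest asymptotic merit factor. To our knowledge, the best asymptotic value known for the class is still $6.342061\dots$, from~\cite[Corollary~2.4]{JKS2}. The effect of such a restriction can be drastic: symmetric sequences have bounded merit factor~\cite{FSS}.

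In this paper we prove a lower bound that grows faster than every power of $\log N$, and we prove it within the skew-symmetric class.

\section{Results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every sufficiently large $N$, some binary sequence $A$ of length $N$ satisfies
\[
F(A)\ge\exp\bigg(c\Big(\frac{\log N}{\log\log N}\Big)^{1/5}\bigg).
\]
If $N$ is odd, then $A$ can be chosen to be skew-symmetric.
\end{theorem}

Let $F_N$ be the largest merit factor of a binary sequence of length $N$. For odd $N$, let $F_N^{\rm skew}$ be the largest merit factor of a skew-symmetric one. Golay's conjecture, as stated in~\cite[Section~1]{Jedwab}, is that $\limsup F_N^{\rm skew}=\limsup F_N$. Theorem~\ref{thm:main} has the following immediate consequence.

\begin{corollary}\label{cor:golay}
For every fixed $k$, we have $F_N^{\rm skew}/(\log N)^k\to\infty$ as $N\to\infty$ through odd integers. In particular Golay's conjecture holds, both sides being infinite.
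\end{corollary}

Theorem~\ref{thm:main} falls short of a bound of the form $F_N\ge N^c$, which we have been unable to prove or disprove.

Section~\ref{sec:previous} compares our result and method with earlier work. Section~\ref{sec:calc} reduces Theorem~\ref{thm:main} to the existence of a finite object, which we call a good system. Section~\ref{sec:martingale} constructs a martingale whose values approach $\pm1$ at a geometric rate. Section~\ref{sec:galois} turns this martingale into a good system by means of Galois and Legendre sequences. Section~\ref{sec:comments} lists what remains open.

\section{Relationship to Previous Results}\label{sec:previous}

The main theorems of~\cite{JKS2} determine the limiting merit factors of families derived from Legendre, Jacobi, and Galois sequences. G\"unther and Schmidt~\cite{GS} treated further families and proved the two conjectures that close~\cite{JKS2}. All these limits are finite. Legendre and Galois sequences appear below as well, but only as periodic multipliers, so we need nothing about them beyond the absolute values of Gauss sums.

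The closest work is that of OpenAI. In~\cite{OAI1} it is shown that the least maximum modulus on the unit circle of a binary sequence of length $N$ is $(1+o(1))\sqrt N$, and~\cite{OAI2} adds a matching lower bound for the modulus. These results concern a stronger norm than ours and are not implied by Theorem~\ref{thm:main}. Their main theorems give no rate and impose no symmetry.

We use no theorem from~\cite{OAI1} or~\cite{OAI2}, but we share the overall plan of~\cite{OAI1}. That plan is to build a bounded trigonometric polynomial of nearly unit mean square by a martingale, to match its coefficients to the widths of the frequency bands they will occupy, to sample it along a quadratic phase, and to round the samples to signs. The stationary phase calculation in Lemma~\ref{lem:chirp} is standard, and is used in this context in~\cite{BB} and~\cite{OAI1}.

Two steps of~\cite{OAI1} are costly, and we replace both.
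\begin{enumerate}[(1)]
\item The coefficients are adjusted there with one new variable for each pair of Fourier modes. We use one finite group for each step of the martingale, and the number of steps is logarithmic in the reciprocal of the error.
\item The bands are packed there by a hypergraph theorem of Pippenger and Spencer. We instead multiply copies of one function around a cycle, and show that overlaps are rare because certain random maps coalesce.
\end{enumerate}
The coalescence argument is in the spirit of coupling from the past~\cite{PW}. The functions $\psi(\beta v_1v_2)$ of Section~\ref{sec:galois} are classical bent functions, and the partition of a finite plane into lines used there is familiar from the difference sets of McFarland~\cite{McF} and Dillon~\cite{Dillon}.

\section{Merit Factor Calculation}\label{sec:calc}

Throughout, $e(t)=\exp(2\pi it)$, the integer $m$ is sufficiently large, and implied constants are absolute. We put
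\[
\delta=2^{-c_0m},
\]
where $c_0\in(0,\frac12]$ is an absolute constant fixed in Proposition~\ref{prop:mart}. Fourier coefficients on a finite group are normalized as averages, and $\widehat f(\omega)=\int f(x)e(-\omega\cdot x)\,dx$ on Euclidean space.

Sampling a function folds its spectrum, and the folded parts interfere. We shall keep them apart with an auxiliary variable in a finite group. The next definition records what is needed.

Let $D=[0,\frac12)\times[-\frac12,\frac12)$. Given a power of two $K\ge2$, tile $D$ by half-open squares of side $1/K$, called \emph{cells}. A \emph{system} on a finite abelian group $\Gamma$ consists of such a $K$, a finite set $\B$ of \emph{blocks}, and for each block $b$ and cell $\Delta$ a function $\Phi_{b,\Delta}:\R/\Z\times\Gamma\to[-1,1]$ of the form
\[
\Phi_{b,\Delta}(\theta,y)=\sum_{0<\abs a\le K}\;\sum_{\gamma\in\widehat\Gamma}\widehat\Phi_{b,\Delta}(a,\gamma)\,e(a\theta)\gamma(y).
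\]
The system is \emph{good} if there are $h>0$ and \emph{offsets} $o_\gamma\in K^{-1}\Z^2$, for $\gamma\in\widehat\Gamma$, with the following properties.
\begin{enumerate}[(G1)]
\item For all $b,\Delta,\theta$, the mean of $\Phi_{b,\Delta}(\theta,y)^2$ over $y$ is $1-O(\delta)$.
\item Always $\abs{\widehat\Phi_{b,\Delta}(a,\gamma)}\le h\abs a$, and $h^2\abs\Gamma\le(1+O(\delta))\abs\B/2$.
\item Fix $\gamma$. As $(b,\Delta,a)$ runs over the triples with $\widehat\Phi_{b,\Delta}(a,\gamma)\ne0$, the interiors of the dilates $a\Delta$ are pairwise disjoint and lie in $o_\gamma+[0,1)^2$.
\item Call $\gamma$ \emph{central} if $o_\gamma=(-\frac12,-\frac12)$. At least a tenth of all $\gamma$ are central. For every $X\ge1$, the proportion of $\gamma$ with $\norm{o_\gamma}_\infty>X$ is $O(X^{-c_1/m})$, where $c_1>0$ is absolute.
\end{enumerate}

\begin{theorem}\label{thm:reduction}
Suppose that for every large $m$ there is a good system on a group $\Gamma=\Z/q_1\Z\times\Z/q_2\Z$, where $q_2\mid q_1$, every prime divisor of $q_1$ exceeds $m$, and $\log(q_1K\abs\B)=O(m^4)$. Then Theorem~\ref{thm:main} holds.
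\end{theorem}

For $x\in\R^2$ we write $qx=(q_1x_1,q_2x_2)$ and $x/q=(x_1/q_1,x_2/q_2)$, and we take floors coordinatewise. We identify $\gamma\in\Gamma$ with the character $y\mapsto e(\gamma\cdot(y/q))$. We also fix a smooth function $w:\R\to[0,1]$ that is supported in $(0,1)$, equals $1$ on $[\delta,1-\delta]$, and has $k$th derivative $O_k(\delta^{-k})$.

\begin{proof}
First let $N=2M+1$ be odd. Put $m=\floor{c_2(\log N/\log\log N)^{1/5}}$ for a small constant $c_2>0$, and take the corresponding system. Let $d=O(m\log m)$ be the integer in Lemma~\ref{lem:coalesce} below. For a positive multiple $T$ of $2K$, put
\[
N_1=q_1\abs\B T/2,\qquad N_2=q_2T,\qquad N_0=(N_1N_2)^d.
\]
Choose the largest such $T$ with $2N_0\le M$. Since $dm^4=O(c_2^5\log N)$, we can ensure $T\ge\exp(Cm^4)$ for any prescribed constant $C$ by taking $c_2$ small. By maximality,
\begin{equation}\label{eqn:length}
M\ge2N_0\ge(1+2K/T)^{-2d}M\ge(1-\delta)M.
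\end{equation}

\smallskip
{\itshape Step 1: a quadratic phase.} Number the blocks $0,1,\dots,\abs\B-1$. Define $f:\R^2\times\Gamma\to[-1,1]$ by
\[
f\big(x+(bT/2,T/2),y\big)=w(\{Kx_1/T\})\,w(\{Kx_2/T\})\,\Phi_{b,\Delta}\Big(\frac{x_1^2+x_2^2}{2T},y\Big)
\]
for $x\in T\Delta$, where braces denote fractional parts, and by $f=0$ outside $[0,\abs\B T/2)\times[0,T)$. Then $f$ is smooth in $x$. Write $f(x,y)=\sum_\gamma f_\gamma(x)\gamma(y)$.

By (G3), at most $K^2$ triples $(b,\Delta,a)$ contribute to $f_\gamma$. Up to a unimodular factor, each contributes to $\widehat f_\gamma$ the coefficient $\widehat\Phi_{b,\Delta}(a,\gamma)$ times two integrals of the kind estimated in Lemma~\ref{lem:chirp} below. That lemma, (G2), and (G3) give
\begin{equation}\label{eqn:fhat}
\abs{\widehat f_\gamma(\omega)}\le hT\big(\mathbf 1_{o_\gamma+[0,1)^2}(\omega)+\eta_\gamma(\omega)\big),
\end{equation}
where $\eta_\gamma\ge0$ has sum at most $\delta^{-O(1)}K^4/T$ over each coset of $\Z^2$. If $C$ is large, this sum is at most $\delta/\abs\Gamma$.

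\smallskip
{\itshape Step 2: a cyclic product.} Let $\Lambda_1=\frac12\Z\times\Z$, and let $\Lambda_j=\Z^2$ for $2\le j\le d$. As $q_1$ is odd, each $n\in\Lambda_j$ has a reduction $\bar n\in\Gamma$. If $\gamma$ is represented by an integer vector with even first coordinate, then $\gamma(\bar n)=e(\gamma\cdot(n/q))$. For units $\rho_1,\dots,\rho_d$ modulo $q_1$, define
\[
G(n_1,\dots,n_d)=\prod_{j=1}^df\big(n_{j+1}/q,\ \rho_j^{-1}\bar n_j\big)\qquad(n_j\in\Lambda_j),
\]
with indices taken modulo $d$. Thus $\abs G\le1$, and $G$ vanishes outside the box in which every $n_j$ lies in $[0,N_1)\times[0,N_2)$. This box has $2N_0$ lattice points.

At a uniformly random point of the box, $\rho_j^{-1}\bar n_j$ is uniform on $\Gamma$ and independent of $n_{j+1}$. The two factors $w$ at $n_{j+1}/q$ equal $1$ with probability $1-O(\delta)$. Since $1-\prod t_j\le\sum(1-t_j)$ for $t_j\in[0,1]$, condition (G1) gives
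\begin{equation}\label{eqn:energy}
\sum_nG(n)^2\ge(1-O(d\delta))\,2N_0.
\end{equation}

For $\xi=(\xi_1,\dots,\xi_d)\in(\R^2)^d$, put $\widehat G(\xi)=\sum_nG(n)e(-n\cdot\xi)$. Expanding each factor of $G$ in characters gives
\[
\widehat G(\xi)=\sum_{\gamma_1,\dots,\gamma_d}\;\prod_{j=1}^d\;\sum_{n\in\Lambda_j}f_{\gamma_j}(n/q)\,e\big(n\cdot(\gamma_j'/q-\xi_j)\big),
\]
where $\gamma'_j$ represents $\rho_j^{-1}\gamma_{j+1}$ and has even first coordinate. By Poisson summation, the innermost sum is
\[
\abs\Gamma\sum_{k\in\Z^2}\widehat f_{\gamma_j}(q\xi_j-\gamma_j'+qk)
\]
for $j\ge2$. For $j=1$, the factor $\abs\Gamma$ is doubled and $k$ is restricted to $2\Z\times\Z$. Let $\xi^*$ be obtained from $\xi$ by adding $(1,0)$ to $\xi_1$. Passing to $\xi^*$ replaces $2\Z\times\Z$ by its complement in $\Z^2$. Hence
\begin{equation}\label{eqn:poisson}
\abs{\widehat G(\xi)}+\abs{\widehat G(\xi^*)}\le2\abs\Gamma^d\sum_{\gamma_1,\dots,\gamma_d}\;\prod_{j=1}^d\;\sum_{k\in\Z^2}\abs{\widehat f_{\gamma_j}(q\xi_j-\gamma_j'+qk)}.
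\end{equation}

The square $o_\gamma+[0,1)^2$ contains exactly one point of $q\xi_j+\Z^2$, namely $q\xi_j-\floor{q\xi_j-o_\gamma}$. Accordingly, define maps $\varphi_j:\Gamma\to\Gamma$ by
\begin{equation}\label{eqn:maps}
\varphi_j(\gamma)=\rho_j\floor{q\xi_j-o_\gamma}\bmod q,
\end{equation}
and let $Z$ be the number of fixed points of $\varphi_d\circ\dots\circ\varphi_1$. Let $\Pi_j$ be the zero-one matrix with ones at the positions $(\gamma,\varphi_j(\gamma))$. By~\eqref{eqn:fhat}, the right side of~\eqref{eqn:poisson} is at most
\[
2(\abs\Gamma hT)^d\,\Tr\big((\Pi_1+\Pi_1')\cdots(\Pi_d+\Pi_d')\big),
\]
where each $\Pi'_j$ is nonnegative with row sums at most $\delta/\abs\Gamma$. The trace is at most
\[
Z+\abs\Gamma\big((1+\delta/\abs\Gamma)^d-1\big)=Z+O(d\delta).
\]
By (G2), $(\abs\Gamma hT)^2\le(1+O(\delta))N_1N_2$. Therefore
\begin{equation}\label{eqn:pointwise}
\abs{\widehat G(\xi)}+\abs{\widehat G(\xi^*)}\le2\sqrt{N_0}\,(1+O(d\delta))\,(Z+O(d\delta)).
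\end{equation}

\smallskip
{\itshape Step 3: passage to one variable.} Let $L=(1,N_1,N_1N_2,N_1^2N_2,\dots)\in\Z^{2d}$, with successive ratios alternating between $N_1$ and $N_2$. The map $n\mapsto2L\cdot n$ is a bijection from the lattice points of the box to $\{0,\dots,2N_0-1\}$. Put
\[
Q(z)=\sum_nG(n)z^{2L\cdot n}.
\]
For $z=e(-t/2)$ and $\xi=tL$, we have $Q(z)=\widehat G(\xi)$ and $Q(-z)=\widehat G(\xi^*)$.

Let $t$ be uniform in $[0,1)$. Its digits in the mixed radix $N_1,N_2,N_1,\dots$ are independent and uniform. Since $o_\gamma\in K^{-1}\Z^2$, the map $\varphi_j$ depends on $\xi_j$ only through $\floor{Kq\xi_j}$ modulo $Kq$. Since $Kq_i\mid N_i$, this vector is a function of the digits in positions $2j-1$ and $2j$, and is uniformly distributed. So $Z$ has the same distribution as when the $\xi_j$ are independent and uniform in $[0,1)^2$. By Lemma~\ref{lem:coalesce}, some choice of $\rho_1,\dots,\rho_d$ makes the mean of $Z^4$ over $t$ at most $1+\delta$. For this choice, \eqref{eqn:length} and~\eqref{eqn:pointwise} give
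\begin{equation}\label{eqn:Q}
\big\lVert\,\abs{Q(z)}+\abs{Q(-z)}\,\big\rVert_4\le(1+O(d\delta))\sqrt N.
\end{equation}

\smallskip
{\itshape Step 4: rounding.} Write $zQ(z)=\sum_{j=1}^M\alpha_jz^j$. Then $\alpha_j\in[-1,1]$, and $V=\sum_j(1-\alpha_j^2)$ is $O(d\delta N)$ by~\eqref{eqn:length} and~\eqref{eqn:energy}. Choose independent signs $a_j'$ with means $\alpha_j$, and put $P(z)=\sum_{j=1}^Ma'_jz^j$. Expanding the fourth power gives
\[
\E\,\norm{P-zQ}_4^4\le3V^2+4V.
\]
Fix signs for which $\norm{P-zQ}_4=O(\sqrt{d\delta N})$. The polynomial
\[
A(z)=z^M\big(1+P(z)+P(-1/z)\big)
\]
is a skew-symmetric binary sequence of length $N$. As $Q$ has real coefficients, $\abs{Q(-1/z)}=\abs{Q(-z)}$ on the unit circle. Hence~\eqref{eqn:Q} gives
\[
\norm A_4\le\big(1+O(\sqrt{d\delta})\big)\sqrt N.
\]
Appending one entry increases $\norm A_4$ by at most $1$, so the same bound holds for even lengths. By~\eqref{eqn:L4}, $1/F(A)=O(\sqrt{d\delta})$, which is at most $2^{-c_0m/3}$ for large $m$.
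\end{proof}

It remains to prove the two lemmas used above.

\begin{lemma}\label{lem:chirp}
Let $0<\abs a\le K$, let $T\ge K^2$, and let $\alpha\in\R$. Let $I$ be the open interval with endpoints $a\alpha$ and $a(\alpha+1/K)$. Then
\[
\bigg\lvert\int_\R w\big(K(x/T-\alpha)\big)\,e\Big(\frac{ax^2}{2T}-\omega x\Big)dx\bigg\rvert\le\sqrt{T/\abs a}\,\big(\mathbf 1_I(\omega)+\eta(\omega)\big),
\]
where $\eta\ge0$ has sum at most $\delta^{-O(1)}K^2/T$ over each coset of $\Z$.
\end{lemma}

\begin{proof}
Put $\lambda=aT/K^2$ and $t_0=K(\omega/a-\alpha)$, and substitute $x=T(\alpha+t/K)$. By the formula for the Fourier transform of an imaginary Gaussian, the left side equals
\[
\frac TK\bigg\lvert\int w(t)\,e\Big(\frac{\lambda(t-t_0)^2}2\Big)dt\bigg\rvert=\sqrt{T/\abs a}\;\bigg\lvert\int\widehat w(s)\,e\Big(st_0-\frac{s^2}{2\lambda}\Big)ds\bigg\rvert.
\]
The last integral is $w(t_0)+\int g(s)e(st_0)\,ds$, where $g(s)=\widehat w(s)(e(-s^2/2\lambda)-1)$. Since $\abs\lambda\ge1$, both $g$ and $g''$ have $L^1$ norm at most $\delta^{-O(1)}/\abs\lambda$. Two integrations by parts bound the second term by $\delta^{-O(1)}\abs\lambda^{-1}(1+t_0^2)^{-1}$. Finally, $w(t_0)\le\mathbf 1_I(\omega)$, and as $\omega$ runs over a coset of $\Z$ the values $t_0$ have spacing $K/\abs a\ge1$.
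\end{proof}

\begin{lemma}\label{lem:coalesce}
Under the hypotheses of Theorem~\ref{thm:reduction}, there is an integer $d\ge2$ with $d=O(m\log m)$ and the following property. Let $\xi_1,\dots,\xi_d$ be uniform in $[0,1)^2$ and let $\rho_1,\dots,\rho_d$ be uniform units modulo $q_1$, all independent. Then the maps~\eqref{eqn:maps} satisfy $\E Z^4\le1+\delta$.
\end{lemma}

\begin{proof}
Write $q\xi_j=y_j+u_j$, where $y_j$ is uniform on $\Gamma$ and $u_j$ is independent of $y_j$ and uniform in $[0,1)^2$. Then
\[
\varphi_j(\gamma)=\rho_jy_j+\rho_j\floor{u_j-o_\gamma}.
\]
Let $I_j$ be the image of $\varphi_j\circ\dots\circ\varphi_1$, and put $S_j=\abs{I_j}$. The $S_j$ are nonincreasing, and $Z\le S_d$.

We first show that $S_j$ soon becomes fairly small. Condition on all variables of index at most $j$ except $y_j$. Then $S_j$ is fixed, and $I_j$ is a uniformly random translate of a fixed set. Put $X=S_j^{1/4}$, and let $Y\le S_j$ be the number of $\gamma\in I_j$ with $\norm{o_\gamma}_\infty>X$. By (G4), $Y$ has conditional mean $O(S_j^{1-c_1/(4m)})$. The other elements of $I_j$ have $O(X^2)$ images under $\varphi_{j+1}$. Hence $S_{j+1}^6=O(S_j^3+S_j^5Y)$. Writing $\mu_j=\E S_j^6$ and using Jensen's inequality, we obtain
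\[
\log\mu_{j+1}\le\Big(1-\frac{c_1}{24m}\Big)\log\mu_j+O(1).
\]
Since $\log\mu_1=O(m^4)$, there is an index $d_1=O(m\log m)$ with $\log\mu_{d_1}=O(m)$.

Next consider two fixed elements $\gamma,\gamma'$, and condition on $u_j$. Their images under $\varphi_j$ have the form $g$ and $g+\rho_jk$, where $k\in\Gamma$ is fixed and $g$ is uniform and independent of $\rho_j$. Let $\mathcal C$ be the set of central elements. The probability that both images lie in $\mathcal C$ is
\[
\sum_{\chi\in\widehat\Gamma}\abs{\widehat{\mathbf 1}_{\mathcal C}(\chi)}^2\;\E\,\chi(k)^{\rho_j}.
\]
The last expectation is the mean of the primitive $n$th roots of unity, for some $n\mid q_1$. It equals $1$ if $n=1$. Otherwise it has modulus at most $1/m$, because the primitive $n$th roots have sum $0$ or $\pm1$ and there are at least $m$ of them. By (G4) and Parseval's identity, the probability is at least $1/100-1/m\ge1/200$.

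Two central elements have the same image under the next map. So, given $I_{d_1}$, any two of its elements remain distinct up to time $d$ with probability at most $(199/200)^{d-d_1-1}$. A union bound over pairs gives
\[
\E Z^4\le1+\E\big[S_{d_1}^4\mathbf 1_{S_d\ge2}\big]\le1+\mu_{d_1}(199/200)^{d-d_1-1}.
\]
This is at most $1+\delta$ for a suitable $d=d_1+O(m)$.
\end{proof}

\section{A Martingale on the Circle}\label{sec:martingale}

Put $s_1=0$, and for $2\le l\le m$ let $s_l$ be the least prime that is at least $s_{l-1}+10m$. An interval of length $y>1$ contains $O(y/\log y)$ primes, by the Brun--Titchmarsh inequality~\cite{MV}. So there are $O(lm/\log m)$ primes up to $s_l$, and Chebyshev's estimate gives $s_l=O(lm)$. Put $K_l=2^{s_l+4m}$ and $K=K_m$. For $l\ge2$, put
\[
r_l=2^{s_l}-1,\qquad W_l=(r_l-1)/2,\qquad J_l=2^{s_l-4m}.
\]
The $r_l$ are pairwise coprime, and their prime divisors exceed $m$, being congruent to $1$ modulo $s_l$. Let $R=r_2\cdots r_m$.

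The increments of the martingale are built from the polynomials
\[
C_l(\theta)=\frac1{\sqrt{J_lW_l}}\sum_{a=1}^{W_l}e\Big(a\theta-\frac a{4J_l}-\frac{a^2}{4J_lW_l}\Big).
\]
We use two classical bounds for a sum $\sum e(\phi(a))$ over $W$ consecutive integers~\cite[Theorems~2.1 and~2.2]{GK}. The sum is $O(W\lambda^{1/2}+\lambda^{-1/2})$ if $\abs{\phi''}$ is a constant $\lambda>0$. It is $O(1/\lambda)$ if $\phi'$ is monotone and has distance at least $\lambda$ from the integers.

The first bound gives $\abs{C_l}\le C_0$ for an absolute constant $C_0\ge1$. The derivative of our phase lies between $\theta-3/(4J_l)$ and $\theta-1/(4J_l)$, so the second bound gives
\begin{equation}\label{eqn:tail}
C_l(\theta)=O\Big(\frac{2^{-2m}}{\min(i,J_l-i)}\Big)\quad\text{for $\frac i{J_l}\le\theta<\frac{i+1}{J_l}$ and $0<i<J_l$}.
\end{equation}

A \emph{node} of level $l\in\{2,\dots,m\}$ is a tuple $\nu=(I,\sigma_2,\dots,\sigma_{l-1})$, where $I=[i/J_l,(i+1)/J_l)$ is an arc of $\R/\Z$ and the $\sigma_j$ are signs. For $2\le j<l$, its \emph{ancestor} of level $j$ is the node $(I',\sigma_2,\dots,\sigma_{j-1})$ of that level with $I'\supset I$.

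Let real numbers $\kappa_l\in[1/K_l,2/K_l)$ be given. To each node $\nu$ of level $l$ we shall attach a power of two $n_\nu$ and the polynomial
\[
P_\nu(\theta)=\kappa_ln_\nu\re\big(e(k_\nu\theta)\,C_l(\theta-i/J_l)\big),
\]
where $k_\nu$ is the largest multiple of $r_l$ with $k_\nu+W_l\le n_\nu$. The frequencies of $P_\nu$ are $\pm(k_\nu+1),\dots,\pm(k_\nu+W_l)$. They are distinct modulo $r_l$, their absolute values lie in $(n_\nu-2r_l,n_\nu]$, and their coefficients all have modulus $\kappa_ln_\nu/(2\sqrt{J_lW_l})$.

A point $\theta$ and a sign vector $\sigma=(\sigma_2,\dots,\sigma_m)$ determine one node $\nu_l(\theta,\sigma)$ of each level. Define
\[
U_1(\theta,\sigma)=\tfrac12\cos2\pi\theta,\qquad U_l(\theta,\sigma)=U_{l-1}(\theta,\sigma)+\sigma_lP_{\nu_l(\theta,\sigma)}(\theta).
\]
Let $g_l$ be the mean of $(\kappa_ln_\nu)^2/2$ over the $2^{l-2}J_l$ nodes of level $l$.

\begin{proposition}\label{prop:mart}
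There is an absolute constant $c_0\in(0,\frac12]$ such that the $n_\nu$ can be chosen with the following properties.
\begin{enumerate}[(i)]
\item At level $l$, we have $2^{2m}r_l\le n_\nu\le K_l$ and $\kappa_ln_\nu\le\frac12$.
\item $\abs{U_m}\le1-2^{-m}$ everywhere.
\item $\frac18+\sum_{l=2}^mg_l\le1+O(\delta)$, and $\sum_{j>l}g_j=O(2^{-c_0l})$ for $1\le l\le m$.
\item For every $\theta$, the mean of $U_m(\theta+\tau,\sigma)^2$ over $\tau\in R^{-1}\Z/\Z$ and over $\sigma$ is $1-O(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show by induction that $\abs{U_l}\le1-2^{-l}$, which is true for $l=1$. For a node $\nu$ of level $l$ with arc $I$, let $H_\nu\in[2^{1-l},1]$ be the infimum of $1-\abs{U_{l-1}}$ on $I$, taken with the signs of $\nu$. Choose the power of two $n_\nu$ with
\[
H_\nu/4<C_0\kappa_ln_\nu\le H_\nu/2.
\]
This gives (i) for large $m$. It also gives $\abs{P_\nu}\le H_\nu/2$, which completes the induction and proves (ii).

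On $I$, the function $U_{l-1}$ agrees with a trigonometric polynomial of degree at most $K_{l-1}$ that is bounded by $m$ on the whole circle. Since $J_l\ge2^{2m}K_{l-1}$, Bernstein's inequality shows that $U_{l-1}$ varies by at most $2\pi m2^{-2m}\le H_\nu$ on $I$. Thus
\begin{equation}\label{eqn:headroom}
H_\nu\le1-\abs{U_{l-1}}\le2H_\nu\quad\text{on $I$}.
\end{equation}
By Parseval's identity, $\int_0^1P_\nu^2=(\kappa_ln_\nu)^2/(2J_l)$. With~\eqref{eqn:tail}, this gives
\begin{equation}\label{eqn:local}
J_l\int_IP_\nu^2=\big(1-O(2^{-4m})\big)\frac{(\kappa_ln_\nu)^2}2\ge\frac{H_\nu^2}{64C_0^2}.
\end{equation}

Let $\Psi(u)=\sqrt{1-u^2}$, so that $\Psi''(u)=-(1-u^2)^{-3/2}$. By~\eqref{eqn:headroom}, we have $\Psi''\le-(5H_\nu)^{-3/2}$ between the two points $U_{l-1}\pm P_\nu$. Hence, on $I$,
\[
\tfrac12\big(\Psi(U_{l-1}+P_\nu)+\Psi(U_{l-1}-P_\nu)\big)\le\Psi(U_{l-1})-\tfrac12(5H_\nu)^{-3/2}P_\nu^2.
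\]
By~\eqref{eqn:local}, the subtracted term has mean over $I$ at least an absolute constant times $\sqrt{H_\nu}$. By~\eqref{eqn:headroom}, $\Psi(U_{l-1})\le2\sqrt{H_\nu}$ on $I$. So for uniformly random $\theta$ and $\sigma$ we have $\E\Psi(U_l)\le2^{-c_0}\E\Psi(U_{l-1})$, with an absolute $c_0\in(0,\frac12]$. It follows that
\begin{equation}\label{eqn:decay}
0\le1-\E U_l^2\le\E\Psi(U_l)=O(2^{-c_0l}).
\end{equation}
We also have $\E U_1^2=\frac18$, and $\E U_l^2-\E U_{l-1}^2=(1-O(2^{-4m}))g_l$ by~\eqref{eqn:local}. Together with~\eqref{eqn:decay}, this proves (iii).

For fixed $\sigma$, the function $U_m^2$ has at most $J_m$ jumps and has derivative $O(mK)$ elsewhere, so its total variation is $O(mK)$. Its mean over a coset of $R^{-1}\Z/\Z$ therefore differs from its integral by $O(mK/R)$. Since $R\ge r_mr_{m-1}\ge2^{5m}K$, part (iv) follows from~\eqref{eqn:decay}.
\end{proof}

\section{Galois and Legendre Sequences}\label{sec:galois}

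We now construct the system required by Theorem~\ref{thm:reduction}. Lemma~\ref{lem:binary} gives a good system on a group of large rank, and Lemma~\ref{lem:transfer} moves it to a group of rank two.

In Lemma~\ref{lem:binary}, the signs of the martingale are replaced by functions on a product of groups $E_2,\dots,E_m$. A term of level $l$ has a single Fourier coefficient on $E_l$ and is spread out on the other factors. This compensates for the small size of the later increments.

\begin{lemma}\label{lem:binary}
There is a good system on a group $E\cong(\Z/2\Z)^k\times\Z/R\Z$, with $K=K_m$, $k=O(m^3)$, and $\log\abs\B=O(m^2)$.
\end{lemma}

\begin{proof}
{\itshape The groups.} Let $\F$ be the field with $2^m$ elements. For $2\le l\le m$, let $\F_{(l)}$ be a finite field of characteristic two, and put
\begin{equation}\label{eqn:kappa}
\lambda_l=\frac{\sqrt{r_l+1}}{r_l\abs{\F_{(l)}}},\qquad\kappa_l=2^{l-3}\abs\F^{l-2}\sqrt{J_lW_l}\;\lambda_l.
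\end{equation}
Choose $\abs{\F_{(l)}}$ so that $1/K_l\le\kappa_l<2/K_l$. Then $m\le\log_2\abs{\F_{(l)}}=O(m^2)$. Apply Proposition~\ref{prop:mart} with these $\kappa_l$. Let
\[
E=E_2\times\dots\times E_m,\qquad E_l=\Z/2\Z\times\F^2\times\F_{(l)}^2\times\Z/r_l\Z,
\]
and write $(z,v,u,t)$ for an element of $E_l$, adding the subscript $l$ when needed.

In each of the fields $\F$, $\F_{(l)}$, and $\F_{2^{s_l}}$, fix elements $\beta_1,\dots,\beta_m$ that are linearly independent over $\F_2$. Write $\beta_S=\sum_{i\in S}\beta_i$, and let $\psi$ denote the canonical additive character. Let $\alpha$ be a primitive element of $\F_{2^{s_l}}$. For nonempty $S\subset\{1,\dots,m\}$, define sign functions on $E_l$ by
\[
X_S(v)=\psi(\beta_Sv_1v_2),\qquad Y_S(u,t)=\psi(\beta_Su_1u_2)\,\psi(\beta_S\alpha^t).
\]
Multiplying two functions of the same kind corresponds to taking the symmetric difference of the sets $S$. Every Fourier coefficient of $X_S$ on $\F^2$ has modulus $1/\abs\F$. The last factor of $Y_S$ is a Galois sequence, whose Fourier coefficients are Gauss sums divided by $r_l$. These Gauss sums have modulus $\sqrt{r_l+1}$ or $1$~\cite[Theorem~5.11]{LN}. So every Fourier coefficient of $Y_S$ on $\F_{(l)}^2\times\Z/r_l\Z$ has modulus at most $\lambda_l$.

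\smallskip
{\itshape Allocation of characters.} A \emph{label} is a character of $\Z/2\Z\times\F^2$, and its \emph{parity} is its restriction to $\Z/2\Z$. There are $\Lambda=2\abs\F^2$ labels. The label and parity of a character of $E_l$ are defined by restriction. We shall choose sets $\B_l$ of labels, each with equally many labels of either parity, and take $\B=\B_2\times\dots\times\B_m$. Put $x_1=1$ and $x_l=x_{l-1}\abs{\B_l}/\Lambda$.

A \emph{request} of level $l$ is a tuple $(b_2,\dots,b_l,\nu,\Sigma)$. Here $b_j\in\B_j$, the node $\nu$ has level $l$, and $\Sigma$ is one of the $n_\nu^2/2$ squares of side $1/n_\nu$ that tile $D$. Each such $\Sigma$ is a union of cells. Put $g'_l=g_l/(1-r_l^{-2})$. Since $W_l\lambda_l^2=(1-r_l^{-2})/(2\abs{\F_{(l)}}^2)$, formula~\eqref{eqn:kappa} gives
\[
\sum_{\nu\text{ of level }l}\frac{n_\nu^2}2=\frac{2^{l-2}J_lg_l}{\kappa_l^2}=\frac{8g_l'\abs{\F_{(l)}}^2}{\Lambda^{l-2}}.
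\]
So there are $8g_l'x_{l-1}\abs{\B_l}\abs{\F_{(l)}}^2$ requests of level $l$.

Let $\abs{\B_l}$ be the largest even integer not exceeding $\Lambda/(1+8g'_lx_{l-1})$. The number of requests is then at most $(\Lambda-\abs{\B_l})\abs{\F_{(l)}}^2$. This is the number of characters of $\Z/2\Z\times\F^2\times\F_{(l)}^2$ whose label is outside $\B_l$. We assign distinct such characters to the requests of level $l$, always with parity opposite to that of $b_l$. This is possible because both the requests and the characters split evenly by parity.

By our choice, $1/x_l=(1/x_{l-1}+8g_l')(1+O(2^{-2m}))$. Proposition~\ref{prop:mart}(iii) shows that $1/x_l=O(1)$, so that $1/x_l-1/x_{l-1}=8g_l+O(2^{-2m})$. The same part of the proposition now gives
\begin{equation}\label{eqn:x}
1/x_m\le8+O(\delta),\qquad1-x_m/x_l=O(2^{-c_0l}).
\end{equation}

\smallskip
{\itshape The functions.} Fix a block $b$ and a cell $\Delta$. A node $\nu$ of level $l$ determines the request $(b_2,\dots,b_l,\nu,\Sigma)$ with $\Sigma\supset\Delta$. Let $\chi_\nu$ be the character assigned to it; this takes values in $\{-1,1\}$. Put $\eps^{(j)}=b_jY_{\{1\}}$ on $E_j$, and let $\eps=\prod_j\eps^{(j)}$ on $E$. Let $\eps_\nu$ be the sign function on $E$ whose factor on $E_j$ is
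\[
\eps^{(j)}X_{\{l\}}Y_{\{l\}}\quad(j<l),\qquad\chi_\nu\quad(j=l),\qquad\eps^{(j)}\quad(j>l).
\]
If $\nu=(I,\sigma_2,\dots,\sigma_{l-1})$ has ancestors $\nu_2,\dots,\nu_{l-1}$, put
\[
\mathbf 1_\nu=\prod_{j=2}^{l-1}\frac{1+\sigma_j\,\eps\,\eps_{\nu_j}}2.
\]
For $y\in E$, put $\tau=\sum_jt_j/r_j$, and define
\begin{equation}\label{eqn:Phi}
\Phi_{b,\Delta}(\theta,y)=\tfrac12\eps(y)\cos2\pi(\theta+\tau)+\sum_\nu\eps_\nu(y)\mathbf 1_\nu(y)P_\nu(\theta+\tau),
\end{equation}
where the sum is over the nodes of all levels.

\smallskip
{\itshape Boundedness and (G1).} Fix $\theta$ and $y$. For each level and each arc of that level, exactly one node with that arc has $\mathbf 1_\nu(y)=1$. Define $\sigma_2,\sigma_3,\dots$ recursively by $\sigma_l=\eps(y)\eps_{\nu_l}(y)$, where $\nu_l=\nu_l(\theta+\tau,\sigma)$. The first term of~\eqref{eqn:Phi} and the nodes whose arcs contain $\theta+\tau$ contribute $\eps(y)U_m(\theta+\tau,\sigma)$. By~\eqref{eqn:tail}, the other nodes contribute $O(2^{-2m}\log J_l)$ at level $l$. Hence
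\[
\Phi_{b,\Delta}(\theta,y)=\eps(y)U_m(\theta+\tau,\sigma)+O(m^32^{-2m}).
\]
Proposition~\ref{prop:mart}(ii) gives $\abs{\Phi_{b,\Delta}}\le1$.

By the parity rule, for $\nu$ of level $l$ the product $\eps\eps_\nu$ is $(-1)^{z_l}$ times a function that involves none of $z_2,\dots,z_m$. So $\sigma$ is uniformly distributed when $z_2,\dots,z_m$ vary and the other coordinates are fixed. Also $\tau$ is uniform on $R^{-1}\Z/\Z$, by the Chinese Remainder Theorem. Proposition~\ref{prop:mart}(iv) now gives (G1).

\smallskip
{\itshape Conditions (G2)--(G4).} Define the \emph{level} of $\gamma\in\widehat E$ to be the largest $j$ for which the label of $\gamma$ on $E_j$ is outside $\B_j$, or $1$ if there is no such $j$. Put $h_0=\frac14\prod_j\lambda_j$.

The first term of~\eqref{eqn:Phi} has Fourier coefficients of modulus at most $h_0$. They occur only for $a=\pm1$ and for $\gamma$ with labels $b_2,\dots,b_m$, which has level $1$.

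For a node $\nu$ of level $l$, the product $\eps_\nu\mathbf 1_\nu$ is a sum of terms
\[
\pm2^{-(l-2)}\,\eps_\nu\prod_{i\in L}\eps\,\eps_{\nu_i},\qquad L\subset\{2,\dots,l-1\}.
\]
Apart from the constant, the factor of such a term on $E_j$ is
\[
\begin{cases}
b_jY_{\{1\}}&\text{if $j>l$},\\
\chi_\nu&\text{if $j=l$},\\
b_jX_SY_{S\cup\{1\}}&\text{if $j<l$ and $j\notin L$},\\
\chi_{\nu_j}X_SY_S&\text{if $j<l$ and $j\in L$},
\end{cases}
\]
where $S=\{i\in L\cup\{l\}:i>j\}$ is nonempty in the last two cases. The frequency $a$ of $P_\nu(\theta+\tau)$ multiplies the factor on $E_j$ by the character $e(at_j/r_j)$. So by~\eqref{eqn:kappa}, every Fourier coefficient arising from $(\nu,L,a)$ has modulus at most
\begin{equation}\label{eqn:coeff}
2^{-(l-2)}\cdot\frac{\kappa_ln_\nu}{2\sqrt{J_lW_l}}\cdot\abs\F^{-(l-2)}\prod_{j\ne l}\lambda_j=h_0n_\nu\le\big(1+O(2^{-2m})\big)h_0\abs a.
\end{equation}

Suppose that such a coefficient is nonzero at $\gamma$. Then $\gamma$ has level $l$, and we can recover the following data from $\gamma$ alone.
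\begin{enumerate}[(a)]
\item Its labels on $E_j$ for $j>l$ are $b_{l+1},\dots,b_m$.
\item Its component on $E_l$ gives $\chi_\nu$, and hence the request $(b_2,\dots,b_l,\nu,\Sigma)$. This component also gives $a$ modulo $r_l$, and hence $a$.
\item Its parities on $E_j$ for $j<l$ then give $L$.
\end{enumerate}
Thus each $\widehat\Phi_{b,\Delta}(a,\gamma)$ comes from at most one term, and the coefficient bound in (G2) holds with $h=(1+O(2^{-2m}))h_0$. By~\eqref{eqn:x},
\[
h_0^2\abs E=\frac1{16}\prod_{j=2}^m\Lambda\Big(1+\frac1{r_j}\Big)=(1+O(\delta))\frac{\abs\B}{16x_m}\le(1+O(\delta))\frac{\abs\B}2,
\]
which completes (G2).

If $\gamma$ has level $l\ge2$, its nonzero coefficients involve a single block, a single $a$, and only cells inside a single square $\Sigma$. The square $a\Sigma$ has side $\abs a/n_\nu\le1$. So (G3) holds with $o_\gamma$ its lower left corner, and $\norm{o_\gamma}_\infty\le K_l$. If $\gamma$ has level $1$, its nonzero coefficients involve a single block and $a=\pm1$. Since $D$ and $-D$ have disjoint interiors, (G3) holds with the central offset. We also use the central offset when all coefficients at $\gamma$ vanish.

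The proportion of $\gamma$ of level at most $l$ is $x_m/x_l$. By~\eqref{eqn:x}, at least a ninth of all $\gamma$ are central, and the proportion with $\norm{o_\gamma}_\infty>K_l$ is $O(2^{-c_0l})$. This proportion is zero for $l=m$. Since $K_l=2^{O(lm)}$, condition (G4) follows.
\end{proof}

\begin{lemma}\label{lem:transfer}
For every large $m$, there is a good system satisfying the hypotheses of Theorem~\ref{thm:reduction}.
\end{lemma}

\begin{proof}
Start with the system of Lemma~\ref{lem:binary}. As $R$ has $O(m^3)$ prime divisors, Chebyshev's estimate provides distinct primes $p_1,\dots,p_k$ in $(2^m,2^{m+1}]$ that do not divide $R$. Put $q_2=p_1\cdots p_k$ and $q_1=Rq_2$, and let
\[
\Gamma=\F_{p_1}^2\times\dots\times\F_{p_k}^2\times\Z/R\Z\cong\Z/q_1\Z\times\Z/q_2\Z.
\]
For each $i$, take $p_i+1$ pairwise independent linear forms on $\F_{p_i}^2$, and group them into $(p_i+1)/2$ ordered pairs. A new block is a pair $(b,\pi)$, where $b\in\B$ and $\pi$ selects one of these pairs $(\ell_i^0,\ell_i^1)$ for each $i$. The set $\B'$ of new blocks satisfies $\log(q_1K\abs{\B'})=O(m^4)$.

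For $(v,t)\in(\Z/2\Z)^k\times\Z/R\Z$, expand
\[
\Phi_{b,\Delta}(\theta,v,t)=\sum_{\eta\in\{0,1\}^k}(-1)^{\eta\cdot v}\,\Phi^\eta_{b,\Delta}(\theta,t).
\]
Using Legendre symbols, define
\[
\Phi'_{(b,\pi),\Delta}(\theta,y_1,\dots,y_k,t)=\sum_{\eta\in\{0,1\}^k}\Phi^\eta_{b,\Delta}(\theta,t)\prod_{i=1}^k\leg{\ell_i^{\eta_i}(y_i)}{p_i}.
\]
If none of the $2k$ Legendre symbols vanishes, this equals $\pm\Phi_{b,\Delta}(\theta,v,t)$, where $(-1)^{v_i}=\leg{\ell_i^0(y_i)\ell_i^1(y_i)}{p_i}$. This event has probability $1-O(k2^{-m})$, and conditional on it $v$ is uniform. So (G1) is preserved. The expression is multilinear in the $2k$ symbols. Replacing the vanishing ones by independent random signs shows that it is always an average of values $\pm\Phi_{b,\Delta}$, so $\abs{\Phi'_{(b,\pi),\Delta}}\le1$.

By the evaluation of the quadratic Gauss sum, the Fourier coefficients of $\leg{\ell(y)}p$ have modulus $p^{-1/2}$ at the nonzero multiples of $\ell$ and vanish elsewhere. Let $\gamma'$ be a character of $\Gamma$ that is nontrivial on each of the $k$ planes. On each plane it is a multiple of exactly one of the chosen forms, so it determines $\pi$ and $\eta$. Together with the component of $\gamma'$ on $\Z/R\Z$, the vector $\eta$ defines a character $\gamma$ of $E$. For this $\pi$,
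\[
\abs{\widehat{\Phi'}_{(b,\pi),\Delta}(a,\gamma')}=q_2^{-1/2}\,\abs{\widehat\Phi_{b,\Delta}(a,\gamma)},
\]
and the coefficient vanishes for every other $\pi$. Put $o_{\gamma'}=o_\gamma$. At the remaining characters of $\Gamma$ all coefficients vanish, and we use the central offset. Each $\gamma$ arises from equally many $\gamma'$, so (G3) and (G4) are preserved. Finally, with $h'=hq_2^{-1/2}$,
\[
h'^2\abs\Gamma=h^2\abs E\prod_{i=1}^k\frac{p_i}2\le(1+O(\delta))\frac{\abs\B}2\prod_{i=1}^k\frac{p_i+1}2=(1+O(\delta))\frac{\abs{\B'}}2,
\]
which gives (G2).
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:transfer}.

\section{Closing Comments}\label{sec:comments}

\subsection{The rate of growth}

The exponent $1/5$ arises as follows. An error of $2^{-c_0m}$ takes $m$ steps of the martingale. Each step uses $O(m^2)$ binary coordinates, each binary coordinate is replaced by a plane of size $2^{O(m)}$, and the cycle has $O(m\log m)$ factors. So we need $\log N$ of order $m^5\log m$. We do not expect the exponent to be optimal. The constant $c$ is effective but small, and the theorem says nothing about lengths of practical size.

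In the other direction, $C_A(u)\equiv N-u\pmod2$ gives $F_N\le N^2/(N-1)$. The gap between this bound and Theorem~\ref{thm:main} is large, and the following question remains open.

\begin{problem}
Is there a constant $c>0$ such that $F_N\ge N^c$ for all large $N$?
\end{problem}

\subsection{The maximum modulus}

The bound~\eqref{eqn:pointwise} holds at every point of the circle. However, $Z$ can exceed $1$ on a set of small measure, so we do not obtain a comparable bound for the maximum modulus. In particular, we obtain no rate in the theorems of~\cite{OAI1} and~\cite{OAI2} on that norm. Nor do we answer Erd\'elyi's question~\cite[Problem~1.3]{Erdelyi} of whether skew-symmetric sequences can have modulus between two constant multiples of $\sqrt N$ on the whole circle.

\end{document}
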